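\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The Klein-Gordon-Maxwell system in a bounded domain:\\ a short proof of existence and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of d'Avenia, Pisani and Siciliano on electrostatic standing waves of the Klein-Gordon-Maxwell system in a bounded domain, with a Dirichlet condition on the matter field $u$ and a Neumann datum for the potential $\phi$. The coupling energy is written as a supremum, and its regularity follows from one identity for the product $u\phi$. When the total flux is nonzero, the unperturbed problem is solved by direct minimization, and the datum need not be small. When the flux is zero, the coupling energy is a bounded perturbation of the Ambrosetti-Rabinowitz functional.

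\textbf{Mathematics Subject Classification 2020:} 35J50, 35J57, 35Q60
\end{abstract}

\section{Introduction}

The Klein-Gordon-Maxwell (KGM) system describes a scalar field $\psi$, of mass $m>0$ and charge $q\neq0$, interacting with the electromagnetic field that it generates. For a standing wave $\psi=u(x)e^{-i\omega t}$ and an electrostatic field $\mathbf{E}=-\nabla\phi(x)$, it takes the form (see \cite{bf2})
\[
-\Delta u+m^2u=(q\phi-\omega)^2u,\qquad \Delta\phi=4\pi q(q\phi-\omega)u^2 .
\]
Let $\Omega\subset\mathbf{R}^3$ be a smooth bounded domain and let $h\in H^{1/2}(\partial\Omega)$. We confine $u$ to $\Omega$ and prescribe the normal derivative of $\phi$. The frequency can then be absorbed in $\phi$ as an additive constant. Allowing also a self-interaction $g$, we arrive at
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\Delta u+m^2u=q^2\phi^2u+g(x,u) & \textrm{in }\Omega,\\
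\Delta\phi=4\pi q^2u^2\phi & \textrm{in }\Omega,\\
u=0,\quad \partial\phi/\partial\mathbf{n}=h & \textrm{on }\partial\Omega.
\end{array}
\right.
\end{equation}
By a solution we mean a weak solution $(u,\phi)\in H^1_0(\Omega)\times H^1(\Omega)$. It is \emph{nontrivial} if $u\neq0$.

The results depend on the flux $\int_{\partial\Omega}h\,d\sigma$. When it vanishes, the classical theory of the Neumann problem (see \emph{e.g.} \cite[Chapter 5, Section 7]{tay}) provides a unique harmonic function $\chi\in H^2(\Omega)$ with zero average and $\partial\chi/\partial\mathbf{n}=h$, and the linear map $h\mapsto\chi$ is bounded. Since $H^2(\Omega)\subset L^\infty(\Omega)$, we have $\|\chi\|_\infty\le c_\Omega\|h\|_{H^{1/2}(\partial\Omega)}$. The only smallness condition we shall meet is
\begin{equation}\label{small}
q^2\|\chi\|_\infty^2<m^2+\lambda_1,
\end{equation}
where $0<\lambda_1\le\lambda_2\le\dots$ are the Dirichlet eigenvalues of $-\Delta$. It holds as soon as $\|h\|_{H^{1/2}(\partial\Omega)}\le m/(c_\Omega|q|)$.

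\begin{theorem}\label{thlin}
Let $g=0$. If $\int_{\partial\Omega}h\,d\sigma\neq0$, then (\ref{P}) has a nontrivial solution. If $\int_{\partial\Omega}h\,d\sigma=0$ and (\ref{small}) holds, it has none.

In particular, for $\|h\|_{H^{1/2}(\partial\Omega)}\le m/(c_\Omega|q|)$, nontrivial solutions exist if and only if the flux is nonzero.
\end{theorem}

For the perturbed problem, let $g\in C(\bar\Omega\times\mathbf{R},\mathbf{R})$ and $G(x,t)=\int_0^tg(x,\tau)\,d\tau$ satisfy the Ambrosetti-Rabinowitz conditions:
\begin{description}
\item[(g1)] $|g(x,t)|\le a_1+a_2|t|^{p-1}$ for some $a_1,a_2\ge0$ and $p\in(2,6)$;
\item[(g2)] $g(x,t)/t\to0$ as $t\to0$, uniformly in $x$;
\item[(g3)] $0<sG(x,t)\le tg(x,t)$ whenever $|t|\ge r$, for some $s\in(2,p]$ and $r\ge0$.
\end{description}

\begin{theorem}\label{main}
Assume \textbf{(g1)}--\textbf{(g3)} and $\int_{\partial\Omega}h\,d\sigma=0$.
\begin{enumerate}
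\item[(a)] If (\ref{small}) holds, then (\ref{P}) has a nontrivial solution.
\item[(b)] If $g$ is odd in $t$, then, whatever the size of $h$, (\ref{P}) has a sequence of solutions $(u_i,\phi_i)$ with $\|\nabla u_i\|_2\to+\infty$ and $\{\phi_i\}$ bounded in $H^1(\Omega)\cap L^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

Both theorems are due to d'Avenia, Pisani and Siciliano \cite[Theorems 1.1 and 1.3]{DPS}, except that the existence statement in Theorem \ref{thlin} is proved there only for small $h$. Other boundary conditions are treated in \cite{DPS2}, and nonconstant coupling coefficients in \cite{DPS3,LP1,LP2}. For small data with nonzero flux, \cite{DPS3,LP1} also obtain infinitely many solutions, a question we do not consider.

The proofs in \cite{DPS} rest on the reduction method of Benci and Fortunato \cite{bf1,bf2}, in which the second equation is solved for $\phi=\phi_u$. The boundary condition is made homogeneous, and $u\mapsto\phi_u$ is differentiated by the Implicit Function Theorem. The potential is then split into two parts, which are estimated separately. These estimates give coercivity, blow-up at $u=0$ and the Palais-Smale condition for the reduced functional of Theorem \ref{thlin}. The later treatments of the Neumann problem in \cite{DPS2,LP1} keep this scheme. For Theorem \ref{main}, further arguments are needed to extend the functional to $u=0$ and to bound Palais-Smale sequences.

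We also eliminate $\phi$, but we neither split it nor differentiate it. Two observations take the place of the steps just listed.
\begin{itemize}
\item Written as a supremum, the coupling energy $K(u)$ is visibly weakly lower semicontinuous, with $0\le K(u)\le K(0)$. For nonzero flux $K(0)=+\infty$, so a nontrivial minimizer exists at once. For zero flux $K$ is bounded, and the usual bound on Palais-Smale sequences applies unchanged.
\item The product $u\phi_u$ is Lipschitz in $u$ wherever $\phi_u$ is bounded, by the identity (\ref{key}). This shows that $K$ is $C^1$ in both cases, the origin included when the flux is zero.
\end{itemize}

Several ingredients are borrowed. The supremum formula is Dirichlet's principle. Differentiating an extremal value by a two-sided comparison is the classical envelope argument \cite{dan}; for a use with Born-Infeld coupling see \cite{yu}. Druet and Hebey \cite{DH} estimate $\phi_u-\phi_v$ by subtracting the two equations, in a setting where a Proca term gives uniform coercivity. Minimizing the energy at fixed charge is the approach of \cite{bf3} in the whole space. Finally, the $L^\infty$ bound of Lemma \ref{bound} and the mountain pass geometry come from \cite{DPS}; we prove both again. Beyond textbook facts, the only results we quote are the two Mountain Pass Theorems that \cite{DPS} also uses.

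\section{Functional setting}

As in \cite{DPS2}, we first normalize the constants. With $\beta=\sqrt{4\pi}\,|q|$, take $(\beta u,q\phi)$ as the new unknown. This replaces $h$, $\chi$, $g(x,t)$ by $qh$, $q\chi$, $\beta g(x,t/\beta)$ and preserves the hypotheses on $g$. The coefficients $q^2$ and $4\pi q^2$ in (\ref{P}) and (\ref{small}) become $1$, as we assume from now on.

We write $\|\cdot\|_t$ for the norm of $L^t(\Omega)$, and we give $H=H^1_0(\Omega)$ the scalar product
\[
(u,w)=\int_\Omega(\nabla u\nabla w+m^2uw)\,dx,
\]
whose norm $\|u\|$ is equivalent to $\|\nabla u\|_2$. For $u\in H$ and $\phi,\zeta\in H^1(\Omega)$ let
\[
a_u(\phi,\zeta)=\int_\Omega(\nabla\phi\nabla\zeta+u^2\phi\zeta)\,dx,\qquad
\ell(\zeta)=\int_{\partial\Omega}h\zeta\,d\sigma .
\]
The weak form of (\ref{P}) is
\begin{alignat}{2}
(u,w)&=\int_\Omega\bigl(u\phi^2+g(x,u)\bigr)w\,dx &\qquad&\textrm{for all }w\in H,\label{eq1}\\
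a_u(\phi,\zeta)&=\ell(\zeta) &&\textrm{for all }\zeta\in H^1(\Omega).\label{eq2}
\end{alignat}
We call $\phi\in H^1(\Omega)$ a \emph{potential} of $u$ if (\ref{eq2}) holds.

For every $u\in H$ define the \emph{coupling energy}
\begin{equation}\label{K}
K(u)=\sup_{\zeta\in H^1(\Omega)}\Bigl(\ell(\zeta)-\frac12a_u(\zeta,\zeta)\Bigr).
\end{equation}
Clearly $K$ is even and
\begin{equation}\label{order}
0\le K(u)\le K(0)\le+\infty .
\end{equation}
For fixed $\zeta$, the expression in (\ref{K}) is continuous in $u\in L^4(\Omega)$. Since $H$ embeds compactly in $L^4(\Omega)$, the supremum $K$ is sequentially weakly lower semicontinuous on $H$.

If $\phi$ is a potential of $u$, the same expression equals $\frac12a_u(\phi,\phi)-\frac12a_u(\zeta-\phi,\zeta-\phi)$. So the supremum is attained at $\zeta=\phi$, and
\begin{equation}\label{value}
K(u)=\frac12\|\nabla\phi\|_2^2+\frac12\|u\phi\|_2^2 .
\end{equation}
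Using this $\phi$ as a competitor for $K(v)$, we get
\begin{equation}\label{comp}
K(v)\ge K(u)-\frac12\int_\Omega(v^2-u^2)\phi^2\,dx\qquad\textrm{for all }v\in H.
\end{equation}

\begin{lemma}\label{exist}
Every $u\in H\setminus\{0\}$ has a unique potential $\phi_u$, and $\|\phi_u\|_{H^1}$ is locally bounded on $H\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\bar\zeta$ be the average of $\zeta\in H^1(\Omega)$. By the H\"older and Sobolev-Poincar\'e inequalities,
\[
|\bar\zeta|\,\|u\|_2\le\|u\zeta\|_2+\|u\|_4\|\zeta-\bar\zeta\|_4\le\|u\zeta\|_2+c\|u\|_4\|\nabla\zeta\|_2 .
\]
Since $\|\nabla\zeta\|_2+|\bar\zeta|$ is an equivalent norm on $H^1(\Omega)$, it follows that
\[
\|\zeta\|_{H^1}^2\le C(u)\,a_u(\zeta,\zeta),\qquad C(u)=c'\,\frac{1+\|u\|_4^2}{\|u\|_2^2},
\]
with $c'$ depending only on $\Omega$. The Lax-Milgram Lemma gives a unique solution of (\ref{eq2}), and $\|\phi_u\|_{H^1}\le C(u)\|\ell\|_{(H^1)'}$.
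\end{proof}

\section{Behavior of $\phi_u$ and $u\phi_u$}

When the flux is zero, $\chi$ is a potential of $u=0$ by Green's formula. In that case we set $\phi_0=\chi$ and $k=\|\chi\|_\infty$.

\begin{lemma}\label{bound}
If $\int_{\partial\Omega}h\,d\sigma=0$, then for every $u\in H$
\[
\|\nabla\phi_u\|_2\le\|\nabla\chi\|_2,\qquad\|\phi_u\|_\infty\le2k .
\]
\end{lemma}

\begin{proof}
The first bound follows from (\ref{order}) and (\ref{value}). For the second we may assume $u\ne0$. Let $\zeta=(\phi_u-\chi-k)^+$. Where $\zeta>0$ we have $\phi_u\ge\zeta$, so
\[
a_u(\zeta,\zeta)\le\int_\Omega\bigl(\nabla(\phi_u-\chi)\nabla\zeta+u^2\phi_u\zeta\bigr)\,dx=\ell(\zeta)-\ell(\zeta)=0 .
\]
Hence $\zeta=0$ and $\phi_u\le2k$. Changing the signs of $h$, $\chi$ and $\phi_u$ gives $-\phi_u\le2k$.
\end{proof}

The next identity holds for any value of the flux.

\begin{lemma}\label{ident}
If $\phi_u$ and $\phi_v$ are potentials of $u,v\in H$, then
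\begin{equation}\label{key}
\|\nabla(\phi_u-\phi_v)\|_2^2+\|u\phi_u-v\phi_v\|_2^2=\int_\Omega(u-v)^2\phi_u\phi_v\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Subtract the equations (\ref{eq2}) for $u$ and $v$, take $\zeta=\phi_u-\phi_v$, and use
\[
(u^2\phi_u-v^2\phi_v)(\phi_u-\phi_v)=(u\phi_u-v\phi_v)^2-(u-v)^2\phi_u\phi_v .\qedhere
\]
\end{proof}

\begin{proposition}\label{C1}
Let $U\subset H$ be open, and suppose that each $u\in U$ has a potential $\phi_u$ with $\|\phi_u\|_4\le L$, for a fixed $L$. Then $K\in C^1(U)$ and
\[
\langle K'(u),w\rangle=-\int_\Omega u\phi_u^2w\,dx .
\]
\end{proposition}

\begin{proof}
Let $u,v\in U$ and $w=v-u$. By (\ref{key}), $\|v\phi_v-u\phi_u\|_2\le L\|w\|_4$. Since
\[
v\phi_v^2-u\phi_u^2=(\phi_u+\phi_v)(v\phi_v-u\phi_u)-\phi_u\phi_vw,
\]
H\"older's inequality gives
\begin{equation}\label{lip}
\|v\phi_v^2-u\phi_u^2\|_{4/3}\le3L^2\|w\|_4 .
\end{equation}
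Now apply (\ref{comp}) twice, the second time with $u$ and $v$ exchanged. As $v^2-u^2=2uw+w^2=2vw-w^2$, we find
\[
-\int_\Omega u\phi_u^2w\,dx-\frac{L^2}{2}\|w\|_4^2\le K(v)-K(u)\le-\int_\Omega v\phi_v^2w\,dx+\frac{L^2}{2}\|w\|_4^2 .
\]
By (\ref{lip}), the two outer terms differ by at most $4L^2\|w\|_4^2=O(\|w\|^2)$. So $K$ is Fr\'echet differentiable at $u$, with the stated derivative, and (\ref{lip}) shows that $K'$ is Lipschitz on $U$.
\end{proof}

\begin{remark}
The potential itself need not be continuous at $u=0$, which is why we work with $u\phi_u$. Indeed, let the flux be zero, $u\neq0$ and $t\to0^+$. Then $\nabla\phi_{tu}\to\nabla\chi$ in $L^2(\Omega)$ by (\ref{key}), while $\int_\Omega u^2\phi_{tu}\,dx=0$ by (\ref{eq2}). Hence $\phi_{tu}\to\chi-\|u\|_2^{-2}\int_\Omega\chi u^2\,dx$, and this limit depends on $u$ unless $h=0$.
\end{remark}

\section{Proof of Theorem \ref{thlin}}

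Throughout this section $g=0$.

\subsection{Existence for nonzero flux}

Suppose $\ell(1)=\int_{\partial\Omega}h\,d\sigma\neq0$, and consider on $H$
\[
J(u)=\frac12\|u\|^2+K(u).
\]
This functional is sequentially weakly lower semicontinuous, and it is coercive because $K\ge0$. It is finite on $H\setminus\{0\}$ by Lemma \ref{exist} and (\ref{value}). Taking constant functions $\zeta$ in (\ref{K}), we see that $J(0)=+\infty$. Hence $J$ attains its minimum at some $u\neq0$.

By Lemma \ref{exist}, Proposition \ref{C1} applies in a neighborhood of $u$. Therefore $J'(u)=0$, which is (\ref{eq1}) with $\phi=\phi_u$. So $(u,\phi_u)$ is a nontrivial solution.

\subsection{Nonexistence for zero flux}

Suppose that the flux is zero, and let $(u,\phi)$ be a solution. The identity (\ref{key}) for the pairs $(u,\phi)$ and $(0,\chi)$ gives $\|u\phi\|_2^2\le\int_\Omega u^2\phi\chi\,dx$, whence $\|u\phi\|_2\le\|u\chi\|_2$. Taking $w=u$ in (\ref{eq1}), we get
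\[
(m^2+\lambda_1)\|u\|_2^2\le\|u\|^2=\|u\phi\|_2^2\le k^2\|u\|_2^2 .
\]
Under (\ref{small}) this forces $u=0$.\qed

\section{Proof of Theorem \ref{main}}

Now the flux is zero, so $K(0)=\frac12\|\nabla\chi\|_2^2$ is finite. We set
\[
J_g(u)=\frac12\|u\|^2+K(u)-K(0)-\int_\Omega G(x,u)\,dx .
\]
By Lemma \ref{bound}, Proposition \ref{C1} applies with $U=H$. The last term of $J_g$ is $C^1$ by \textbf{(g1)} (see \cite[Appendix B]{rab}). Thus $J_g\in C^1(H)$, $J_g(0)=0$, and $(u,\phi_u)$ solves (\ref{eq1})--(\ref{eq2}) whenever $J_g'(u)=0$.

We need three standard consequences of the hypotheses: for every $\varepsilon>0$, and with suitable positive constants,
\begin{equation}\label{G}
|G|\le\frac{\varepsilon}{2}t^2+A_\varepsilon|t|^p,\qquad G\ge b_1|t|^s-b_2,\qquad tg-sG\ge-b_3
\end{equation}
on $\bar\Omega\times\mathbf{R}$. The first comes from \textbf{(g1)} and \textbf{(g2)}. The other two come from continuity and \textbf{(g3)}, which makes $G/|t|^s$ positive and nondecreasing in $|t|$ on each of the half-lines $\pm t>r$.

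\begin{proposition}\label{PS}
The Palais-Smale condition holds for $J_g$: if $\{J_g(u_n)\}$ is bounded and $J_g'(u_n)\to0$, then $\{u_n\}$ has a convergent subsequence in $H$.
\end{proposition}

\begin{proof}
Since $K\ge0$ and $\langle K'(u),u\rangle\le0$, the third inequality in (\ref{G}) gives
\[
sJ_g(u_n)-\langle J_g'(u_n),u_n\rangle\ge\Bigl(\frac s2-1\Bigr)\|u_n\|^2-sK(0)-b_3|\Omega| .
\]
So $\{u_n\}$ is bounded, and a subsequence converges to some $u$, weakly in $H$ and strongly in $L^p(\Omega)$. The functions $f_n=u_n\phi_{u_n}^2+g(x,u_n)$ are bounded in $L^{p/(p-1)}(\Omega)$, by Lemma \ref{bound} and \textbf{(g1)}. Hence
\[
\|u_n-u\|^2=\langle J_g'(u_n),u_n-u\rangle+\int_\Omega f_n(u_n-u)\,dx-(u,u_n-u)\to0 .\qedhere
\]
\end{proof}

We state together the ordinary and the symmetric Mountain Pass Theorem of Ambrosetti and Rabinowitz \cite{AR}, in the form of \cite[Theorems 2.2 and 9.12]{rab}.

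\begin{theorem}\label{MP}
Let $V$ be a finite dimensional subspace of an infinite dimensional Hilbert space $H$. Let $I\in C^1(H)$ satisfy the Palais-Smale condition and $I(0)=0$. Suppose that
\begin{enumerate}
\item[(i)] $\inf\{I(u):u\in V^\perp,\ \|u\|=\rho\}>0$ for some $\rho>0$;
\item[(ii)] in each finite dimensional subspace of $H$, the set where $I>0$ is bounded.
\end{enumerate}
If $V=\{0\}$, then $I$ has a positive critical value. If $I$ is even, then its set of critical values is unbounded.
\end{theorem}

Condition (ii) holds for $J_g$ because $s>2$ and, by (\ref{order}) and (\ref{G}),
\[
J_g(u)\le\frac12\|u\|^2-b_1\|u\|_s^s+b_2|\Omega| .
\]
To check (i), let $j$ be the first index with $k^2<m^2+\lambda_j$, and let $V$ be spanned by the first $j-1$ Dirichlet eigenfunctions. On $V^\perp$ we have $\|u\|^2\ge(m^2+\lambda_j)\|u\|_2^2$. Moreover (\ref{comp}), applied to the pair $(0,\chi)$, gives $K(u)-K(0)\ge-\frac12k^2\|u\|_2^2$. Therefore, by (\ref{G}) and the Sobolev inequality,
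\[
J_g(u)\ge\frac12\Bigl(1-\frac{k^2+\varepsilon}{m^2+\lambda_j}\Bigr)\|u\|^2-cA_\varepsilon\|u\|^p\qquad\textrm{for }u\in V^\perp .
\]
Choosing first $\varepsilon$ and then $\rho$ small, we obtain (i).

\subsection{Proof of (a)}

Condition (\ref{small}) says that $j=1$, that is, $V=\{0\}$. Theorem \ref{MP} yields a critical point $u$ with $J_g(u)>0$. Then $u\ne0$, and $(u,\phi_u)$ is a nontrivial solution.\qed

\subsection{Proof of (b)}

For odd $g$, every term of $J_g$ is even. Theorem \ref{MP} yields critical points $u_i$ with $|J_g(u_i)|\to+\infty$. By (\ref{order}) and (\ref{G}), $J_g$ is bounded on bounded sets, so $\|\nabla u_i\|_2\to+\infty$. The pairs $(u_i,\phi_{u_i})$ are solutions, and $\{\phi_{u_i}\}$ is bounded in $H^1(\Omega)\cap L^\infty(\Omega)$ by Lemma \ref{bound}.\qed

\end{document}
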